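\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\AR}[1]{A_{#1}^{\mathcal R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal extrapolation from weak-type $(1,1)$]{Optimal constants for extrapolation and averaging of weighted weak-type $(1,1)$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that
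$$
T:L^1(u)\longrightarrow L^{1,\infty}(u),\qquad \forall u\in A_1,
$$
with norm at most $\varphi(\norm u_{A_1})$. Baena-Miret and Carro deduced from this a restricted weak-type $(p,p)$ estimate for weights in $\widehat A_p$, losing a power and a logarithm of the constant of the weight. We prove that
$$
\norm T_{L^{p,1}(v)\to L^{p,\infty}(v)}\le 2\,\varphi\big(C_n\,p\log(ep)\,\norm v_{\AR p}^p\big)
$$
for every $v$ in the Kerman--Torchinsky class $\AR p$. As a statement on pairs of functions, this is optimal up to dimensional constants, both in $p$ and in the weight, for every nondecreasing $\varphi$. We also find the optimal mixed $\AR p$--$A_\infty$ bound. Finally, we show that any average of such operators maps all of $L^1(u)$ into $L^{1,\infty}(u)$ with norm at most $C_n\varepsilon^{-1}\varphi((1+\varepsilon)\norm u_{A_1})$, for $0<\varepsilon\le1$, and that the factor $\varepsilon^{-1}$ is sharp.
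\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a positive nondecreasing function on $[1,\infty)$, and consider two measurable functions $f$ and $g$ on $\R^n$ (typically, $g=Tf$) for which
\begin{equation}\label{H}
\norm g_{L^{1,\infty}(u)}\le\varphi(\norm u_{A_1})\norm f_{L^1(u)},\qquad\forall u\in A_1.
\end{equation}
Here $\norm u_{A_1}$ is the least $C$ with $Mu\le Cu$ a.e., and $M$ is the Hardy--Littlewood maximal operator over cubes with sides parallel to the axes. How much of the information contained in $\varphi$ survives when we extrapolate \eqref{H} to a restricted weak-type estimate, or when we average many inequalities of this kind? We shall see that, up to constants, nothing is lost in either case.

A simple example shows what one can hope for. On the real line, the operator
$$
Tf(x)=\int_{|y|>|x|}f(y)\,\frac{dy}{2|y|}
$$
has norm at most $\norm u_{A_1}$ on $L^1(u)$, by Fubini's theorem. Hence the pairs $(f,T^kf)$ satisfy \eqref{H} with $\varphi(t)=t^k$. For $A\ge1$, the weight $v(x)=|x|^{1/A-1}$ has $\norm v_{A_1}\le2A$. Since $T^k\chi_{[-1,1]}(x)=\frac1{k!}\log_+^k\frac1{|x|}$, the set $\{|x|<e^{-A}\}$ gives
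$$
\norm{T^k\chi_{[-1,1]}}_{L^{p,\infty}(v)}\ge\frac{\varphi(A)}{e\,k!}\,v([-1,1])^{1/p},\qquad1\le p<\infty.
$$
So the growth of $\varphi$ must be paid in full at every exponent. The question is whether anything else has to be paid.

\medskip

Let us fix the terminology. A weight is a locally integrable function that is positive a.e., and $v(E)=\int_Ev$. For $1\le p<\infty$ we write $p'$ for the conjugate exponent and
$$
\norm f_{L^{p,1}(v)}=\int_0^\infty v(\{|f|>y\})^{\frac1p}\,dy,\qquad
\norm f_{L^{p,\infty}(v)}=\sup_{y>0}y\,v(\{|f|>y\})^{\frac1p}.
$$
(In \cite{BC} the first norm carries an extra factor $p$.) By \cite{CHK,KT}, $M$ maps $L^{p,1}(v)$ into $L^{p,\infty}(v)$ exactly when $v\in\AR p$, that is, when
$$
\norm v_{\AR p}=\sup_Q\sup_{E\subseteq Q}\frac{|E|}{|Q|}\Big(\frac{v(Q)}{v(E)}\Big)^{\frac1p}<\infty.
$$
H\"older's inequality gives $\norm v_{\AR p}^p\le\norm v_{A_p}\le\norm v_{A_1}$, where $\norm v_{A_p}$ is the usual Muckenhoupt constant.

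The restricted weak-type version of Rubio de Francia's extrapolation theory \cite{RdF} was developed by Carro, Grafakos and Soria \cite{CGS} and by Carro and Soria \cite{CS}. It uses the class $\widehat A_p$ of weights $v=(Mh)^{1-p}u$ with $u\in A_1$, and the constant $\norm v_{\widehat A_p}=\inf\norm u_{A_1}^{1/p}$, the infimum being over all such representations. It is proved in \cite{CGS} that
\begin{equation}\label{incl}
\widehat A_p\subseteq\AR p,\qquad\norm v_{\AR p}\le C_{n,p}\norm v_{\widehat A_p}.
\end{equation}

\begin{definition}
We denote by $\E_p(\varphi,v)\in(0,\infty]$ the least constant such that
$$
\norm g_{L^{p,\infty}(v)}\le\E_p(\varphi,v)\norm f_{L^{p,1}(v)}
$$
for every pair $(f,g)$ satisfying \eqref{H}.
\end{definition}

In this notation, the main theorem of Baena-Miret and Carro is the following.

\begin{theorem}[{\cite[Theorem 1.6]{BC}}]\label{thm:BC}
If $1<p<\infty$ and $v\in\widehat A_p$, then $\E_p(\varphi,v)\le\Phi(\norm v_{\widehat A_p})$, where
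$$
\Phi(r)=C_1\varphi(C_2r^p)\,r^{p-1}(1+\log r)^{\frac2{p'}}.
$$
\end{theorem}

Roure-Perdices \cite{Ro} later extended this extrapolation to operators of several variables and to a class lying between $\widehat A_p$ and $\AR p$. Li, Luque and Ombrosi \cite{LLO} treated the opposite direction, down to the endpoint, for multilinear classes. For the smaller class $A_p$, where Rubio de Francia's algorithm is available, weak-type estimates extrapolate without a factor outside $\varphi$; see Lerner, Ombrosi and P\'erez \cite{LOP}. Our main theorem removes the whole factor $r^{p-1}(1+\log r)^{2/p'}$ and determines the correct argument of $\varphi$.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$.
\begin{enumerate}[\rm(i)]
\item For every $\varphi$ and every $v\in\AR p$,
$$
\E_p(\varphi,v)\le2\,\varphi\big(C_n\,p\log(ep)\,\norm v_{\AR p}^p\big).
$$
\item For every $A\ge1$ there is a weight $v$, with $\norm v_{\AR p}^p\le C_nA$ and $\norm v_{A_1}\le C_npA$, such that for every $\varphi$,
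$$
\E_p(\varphi,v)\ge\varphi\big(p\log(ep)\,A\big).
$$
\end{enumerate}
\end{theorem}

\begin{remark}
By (i) and \eqref{incl}, Theorem \ref{thm:BC} holds with
$$
\Phi(r)=2\varphi(C_{n,p}\,r^p).
$$
Since $\norm v_{\widehat A_p}^p\le\norm v_{A_1}$, part (ii) shows that any admissible nondecreasing $\Phi$ satisfies $\Phi(r)\ge\varphi(r^p/C_n)$ for $r^p\ge C_np$. The class of weights cannot be enlarged either, as the pairs $(f,Mf)$ show.
\end{remark}

Part (i) comes from a finer estimate. It involves the Fujii--Wilson constant and a testing constant in the spirit of Sawyer \cite{Sa}:
$$
\norm v_{A_\infty}=\sup_Q\frac{\int_QM(v\chi_Q)}{v(Q)},\qquad
S_p(v)=\sup_Q\sup_{E\subseteq Q}\frac{\int_EM(v\chi_Q)}{v(E)^{1/p}\,v(Q)^{1/p'}}.
$$
The resulting mixed bounds are of the type studied by Hyt\"onen and P\'erez \cite{HP}.

\begin{theorem}\label{thm:mixed}
Let $1\le p<\infty$.
\begin{enumerate}[\rm(i)]
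\item If $v\in\AR p$, then $\norm v_{A_\infty}\le S_p(v)\le C_n\norm v_{\AR p}\norm v_{A_\infty}^{1/p'}$ and
$$
\E_p(\varphi,v)\le\inf_{t\ge\norm v_{A_\infty}}\varphi(C_npt)\Big(1+\frac{S_p(v)}t\Big).
$$
\item If $p>1$ and $\varphi(t)/t$ is nonincreasing, then each individual weight $v\in\AR p$ satisfies
$$
\frac1{4p'}\,\varphi(S_p(v))\le\E_p(\varphi,v)\le C_np\,\varphi(S_p(v)).
$$
\item Let $p>1$, $n=1$ and $1\le B\le A$. There is a weight $v$, with $\norm v_{\AR p}^p\le C_pA$ and $\norm v_{A_\infty}\le C_pB$, such that for every $\varphi$,
$$
\E_p(\varphi,v)\ge\frac1{C_p}\inf_{t\ge B}\varphi(t)\Big(1+\frac{A^{1/p}B^{1/p'}}t\Big).
$$
\end{enumerate}
\end{theorem}

In \cite{BC}, Theorem \ref{thm:BC} serves as a substitute for Minkowski's inequality in $L^{1,\infty}$. It is shown there that an average of operators satisfying \eqref{H} obeys a weak-type $(1,1)$ estimate on characteristic functions, with constant $C_1\varphi(C_2\norm u_{A_1})(1+\log\norm u_{A_1})$. To reach arbitrary functions, \cite[Corollary 4.3]{BC} assumes that the average is sublinear and $(\varepsilon,\delta)$-atomic approximable, and loses another factor $\norm u_{A_1}$. The weights that we construct for Theorem \ref{thm:main} allow us to dispense with these assumptions and with both losses.

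\begin{theorem}\label{thm:average}
Let $(\Theta,\mu)$ be a $\sigma$-finite measure space, let $f_\theta(x)$, $g_\theta(x)$ and $\varphi_\theta(t)$ be jointly measurable, and let $u\in A_1$.
\begin{enumerate}[\rm(i)]
\item If each pair $(f,g_\theta)$ satisfies \eqref{H} with the function $\varphi_\theta$, then for $0<\varepsilon\le1$,
$$
\Big\lVert\int_\Theta|g_\theta|\,d\mu\Big\rVert_{L^{1,\infty}(u)}
\le\frac{C_n}\varepsilon\Big(\int_\Theta\varphi_\theta\big((1+\varepsilon)\norm u_{A_1}\big)\,d\mu\Big)\norm f_{L^1(u)}.
$$
The factor $1/\varepsilon$ is optimal, already for $u=1$.
\item If each pair $(f_\theta,g_\theta)$ satisfies \eqref{H} with the same $\varphi$, then for $1<q<\infty$,
$$
\Big\lVert\Big(\int_\Theta|g_\theta|^qd\mu\Big)^{\frac1q}\Big\rVert_{L^{1,\infty}(u)}
\le C_{n,q}\,\varphi(C_nq\norm u_{A_1})\Big\lVert\Big(\int_\Theta|f_\theta|^qd\mu\Big)^{\frac1q}\Big\rVert_{L^1(u)}.
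$$
\end{enumerate}
\end{theorem}

Taking the counting measure and $\varepsilon=1$ in (i), we get the following form of \cite[Corollary 1.7]{BC} on the whole of $L^1(u)$. As in that paper, the quantity displayed after a mapping property is a bound for the norm.

\begin{corollary}\label{cor:sum}
Let $c\in\ell^1$ and let $T_j$ be arbitrary operators with
$$
T_j:L^1(u)\longrightarrow L^{1,\infty}(u),\qquad\varphi(\norm u_{A_1}),\qquad\forall u\in A_1.
$$
Then
$$
\sum_jc_jT_j:L^1(u)\longrightarrow L^{1,\infty}(u),\qquad C_n\norm c_{\ell^1}\varphi(2\norm u_{A_1}),\qquad\forall u\in A_1.
$$
\end{corollary}

Constants such as $C_n$ or $C_{n,p}$ are at least $1$, depend only on their subscripts, and may change from line to line. We make no attempt to optimize their dependence on $n$. Unless we say otherwise, $X\lesssim Y$ means $X\le C_nY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$.

\medskip

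Section \ref{sec:prelim} collects the facts on weights that we need and proves the key estimate, Lemma \ref{lem:key}. Theorems \ref{thm:main} and \ref{thm:mixed} are proved in Section \ref{sec:main}. Section \ref{sec:appl} contains examples and the proof of Theorem \ref{thm:average}. In Section \ref{sec:limited} we remove the corresponding losses in limited range extrapolation, starting from an arbitrary exponent.

\section{Preliminary facts and technical lemmas}\label{sec:prelim}

\subsection{$A_1$ and $A_\infty$ weights}
We write
$$
\av h_Q=\frac1{|Q|}\int_Qh,\qquad\av h_{v,Q}=\frac1{v(Q)}\int_Qhv,\qquad M_rh=M(|h|^r)^{\frac1r}.
$$
The following facts are known.

\smallskip\noindent
i) (\cite{CR}) If $1<r<\infty$ and $h\in L^r(\R^n)$, then $M(M_rh)\le c_nr'M_rh$.

\smallskip\noindent
ii) (\cite[Theorem 2.3]{HPR}) If $v\in A_\infty$ and $\kappa'=2^{n+1}\norm v_{A_\infty}$, then $\av{v^\kappa}_Q\le2\av v_Q^\kappa$ for every cube $Q$.

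\smallskip\noindent
iii) (see \cite{LN}) There are $3^n$ dyadic grids $\D_j$ such that every cube $Q$ lies in some $P\in\bigcup_j\D_j$ with $|P|\lesssim|Q|$. For any weight $v$, the operators
$$
M_v^jh(x)=\sup_{x\in Q\in\D_j}\av{|h|}_{v,Q}
$$
have norm at most $1$ from $L^1(v)$ to $L^{1,\infty}(v)$, and at most $q'$ on $L^q(v)$ for $q>1$.

\smallskip\noindent
iv) If $u\in A_1$ and $Q\subseteq Q'$ are cubes, then
\begin{equation}\label{growth}
u(Q)\le\big(|Q|/|Q'|\big)^{1/\norm u_{A_1}}u(Q').
\end{equation}
Indeed, nested cubes $P\subseteq P'$ satisfy $u(P'\setminus P)\ge(1-|P|/|P'|)u(P')/\norm u_{A_1}$. Put $\zeta=|Q|/|Q'|$ and join $Q$ to $Q'$ by $m$ inclusions of cubes with volume ratio $\zeta^{1/m}$. Then $u(Q)/u(Q')\le(1-(1-\zeta^{1/m})/\norm u_{A_1})^m$, and we let $m\to\infty$.

\smallskip
We shall use a two-term version of Rubio de Francia's algorithm. The weight in \cite{BC} is a product containing a maximal function. Here the maximal function is added with a small coefficient, which will absorb its norm.

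\begin{lemma}\label{lem:weight}
Let $1<r<\infty$, let $0\le h\in L^r(\R^n)$ be nonzero, and let $t\ge2c_nr'$. Then
$$
w=h+\frac2tM_rh\in A_1,\qquad\norm w_{A_1}\le t.
$$
\end{lemma}

\begin{proof}
By i), $Mw\le M_rh+\frac2tc_nr'M_rh\le2M_rh\le tw$.
\end{proof}

\begin{lemma}\label{lem:point}
Let $v\in A_\infty$, $1<s<\infty$ and $r'=2^{n+1}s'\norm v_{A_\infty}$. Then $v\in L^r_{\rm loc}$ and, for $h\ge0$,
$$
M_r(hv)(x)\lesssim\sum_j\sup_{x\in Q\in\D_j}\av v_Q\av{h^s}_{v,Q}^{1/s}.
$$
\end{lemma}

\begin{proof}
With $\kappa$ as in ii), we have $\frac1r=\frac1s+\frac1{s'\kappa}$ and $r\le\kappa$. Write $hv=(h^sv)^{1/s}v^{1/s'}$. By H\"older's inequality and ii),
$$
\av{(hv)^r}_Q^{1/r}\le\av{h^sv}_Q^{1/s}\av{v^\kappa}_Q^{1/(s'\kappa)}\le2\av v_Q\av{h^s}_{v,Q}^{1/s},
$$
and it only remains to use iii).
\end{proof}

\begin{lemma}\label{lem:Ainf}
If $1\le p<\infty$ and $v\in\AR p$, then $\norm v_{A_\infty}\lesssim\log(ep)\norm v_{\AR p}^p$.
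\end{lemma}

\begin{proof}
Set $A=\norm v_{\AR p}^p$ and $b=2^{n+1}p$, and fix a cube $Q$. For $\lambda\ge\av v_Q$, let $\Omega_\lambda$ be the union of the maximal dyadic subcubes $P$ of $Q$ with $\av v_P>\lambda$. These satisfy $\av v_P\le2^n\lambda$, so $|P\cap\Omega_{b\lambda}|\le v(P)/(b\lambda)\le|P|/(2p)$. Hence
$$
v(P)\le A\Big(1-\frac1{2p}\Big)^{-p}v(P\setminus\Omega_{b\lambda})\le2A\,v(P\setminus\Omega_{b\lambda}).
$$
Since $v\le\lambda$ a.e.\ on $Q\setminus\Omega_\lambda$, the weak-type $(1,1)$ of $M$ gives
$$
|\{M(v\chi_Q)>2\lambda\}|\lesssim\frac{v(\Omega_\lambda)}\lambda\le\frac{2A}\lambda\,v(\Omega_\lambda\setminus\Omega_{b\lambda}).
$$
For each $x$, the set of $\lambda$ with $x\in\Omega_\lambda\setminus\Omega_{b\lambda}$ has $d\lambda/\lambda$-measure at most $\log b$. Integrating over $\lambda\ge\av v_Q$, we obtain $\int_QM(v\chi_Q)\lesssim(1+A\log b)\,v(Q)$.
\end{proof}

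\subsection{A Sawyer-type inequality with a testing constant}
In Section \ref{sec:main} the next lemma is applied with $\alpha=1$, $\rho=p$ and $\omega=v$, in which case $K=\norm v_{\AR p}$ and $S=S_p(v)$. The extra parameters are needed only in Section \ref{sec:limited}.

\begin{lemma}\label{lem:key}
Let $1<p,\rho<\infty$ and $0<\alpha\le1$ satisfy $\alpha\rho'=p'$. Let $v\in A_\infty$ and let $\omega$ be a weight. Let $K$ and $S$ be the least constants such that, for all cubes $Q$ and all measurable $E\subseteq Q$,
$$
\av v_Q^\alpha|E|\le K\,\omega(E)^{\frac1\rho}v(Q)^{\frac1{\rho'}},\qquad
\int_EM(v\chi_Q)^\alpha\le S\,\omega(E)^{\frac1\rho}v(Q)^{\frac1{\rho'}}.
$$
Then:
\begin{enumerate}[\rm(a)]
\item $S\lesssim K\norm v_{A_\infty}^{1/\rho'}$.
\item If $r'=2^{n+2}p\norm v_{A_\infty}$, then for every $h\ge0$ and every measurable $E\subseteq\R^n$,
$$
\int_EM_r(hv)^\alpha\lesssim p\,S\,\omega(E)^{\frac1\rho}\norm h_{L^{p'}(v)}^\alpha.
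$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $E\subseteq Q$. For $x\in Q$, let $m(x)$ be the supremum of $\av{v\chi_Q}_R$ over the cubes $R$ centered at $x$ whose side is at most twice that of $Q$. Then $M(v\chi_Q)\le2^nm$ on $Q$, and each such cube satisfies $|R|\le2^n|R\cap Q|$. For $k\in\mathbb Z$, put
$$
E_k=\{x\in E:2^k<m(x)\le2^{k+1}\},\qquad\Omega_k=\{x\in Q:M(v\chi_Q)(x)>2^k\}.
$$
By Besicovitch's theorem, $E_k$ is covered by cubes $R_{k,i}$ of this kind which have bounded overlap in $i$ and satisfy $\av{v\chi_Q}_{R_{k,i}}>2^k$. In particular, $\sum_i|R_{k,i}|\lesssim|\Omega_k|$. Since $\alpha>1/\rho'$ and $\av v_{R_{k,i}}>2^k$, the definition of $K$ gives
$$
2^{k\alpha}|E_k\cap R_{k,i}|\le K\,\omega(E_k\cap R_{k,i})^{\frac1\rho}\big(2^k|R_{k,i}|\big)^{\frac1{\rho'}}.
$$
Summing in $i$ and $k$ with H\"older's inequality,
$$
\int_EM(v\chi_Q)^\alpha\lesssim K\omega(E)^{\frac1\rho}\Big(\sum_k2^k|\Omega_k|\Big)^{\frac1{\rho'}}
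\lesssim K\omega(E)^{\frac1\rho}\big(\norm v_{A_\infty}v(Q)\big)^{\frac1{\rho'}}.
$$

(b) We may assume $h\in L^{p'}(v)$. Let $s'=2p$ and $a_Q=\av{h^s}_{v,Q}^{1/s}$. By Lemma \ref{lem:point} and monotone convergence, it suffices to estimate $\int_EG^\alpha$, where
$$
G=\max_{Q\in\mathcal F}\av v_Q\,a_Q\,\chi_Q
$$
and $\mathcal F$ is a finite subfamily of one grid $\D_j$. Let $\mathcal F_k$ consist of the cubes $Q\in\mathcal F$ with $2^k<a_Q\le2^{k+1}$, and let $\mathcal F_k^*$ be the family of its maximal cubes.

If $G(x)>0$, take the first cube, in a fixed ordering of $\mathcal F$, at which the maximum is attained. It belongs to some $\mathcal F_k$ and lies in a unique $P\in\mathcal F_k^*$. This splits $E\cap\{G>0\}$ into disjoint sets $E_{k,P}\subseteq P$, and $G\le2^{k+1}M(v\chi_P)$ on $E_{k,P}$. The cubes of $\mathcal F_k^*$ are disjoint and contained in $\{H>2^k\}$, where $H=M_v^j(h^s)^{1/s}$. Therefore
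\begin{align*}
\int_EG^\alpha&\le2S\sum_k\sum_{P\in\mathcal F_k^*}2^{k\alpha}\omega(E_{k,P})^{\frac1\rho}v(P)^{\frac1{\rho'}}\\
&\le2S\,\omega(E)^{\frac1\rho}\Big(\sum_k2^{kp'}v(\{H>2^k\})\Big)^{\frac1{\rho'}}
\le4S\,\omega(E)^{\frac1\rho}\norm H_{L^{p'}(v)}^\alpha.
\end{align*}
Finally, $(p'/s)'=2p-1$, so iii) gives $\norm H_{L^{p'}(v)}\le2p\norm h_{L^{p'}(v)}$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Upper bounds}
As in \cite{BC}, we test \eqref{H} on a weight built from a level set of $g$.

\begin{proof}[Proof of Theorem \ref{thm:mixed}\,(i)]
By Lemma \ref{lem:Ainf}, $v\in A_\infty$, and the choice $E=Q$ shows that $\norm v_{A_\infty}\le S_p(v)$. The upper bound for $S_p(v)$ is Lemma \ref{lem:key}(a) when $p>1$. When $p=1$, the definitions give $S_1(v)=\norm v_{A_1}=\norm v_{\AR1}$.

Let $(f,g)$ satisfy \eqref{H}, let $y>0$, and let $F$ be a bounded subset of $\{|g|>y\}$ of positive measure. With $r'=2^{n+2}p\norm v_{A_\infty}$, every measurable set $E$ satisfies
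\begin{equation}\label{dual}
\int_EM_r(v\chi_F)\lesssim p\,S_p(v)\,v(E)^{\frac1p}v(F)^{\frac1{p'}}.
\end{equation}
For $p>1$ this is Lemma \ref{lem:key}(b). For $p=1$ it holds because Lemma \ref{lem:point} gives $M_rv\lesssim Mv\le S_1(v)v$.

Given $t\ge\norm v_{A_\infty}$, define
$$
w=v\chi_F+\frac2{C_npt}M_r(v\chi_F).
$$
If $C_n$ is large enough, then $\norm w_{A_1}\le C_npt$ by Lemma \ref{lem:weight}. Moreover, \eqref{dual} and the inequality $v(E\cap F)\le v(E)^{1/p}v(F)^{1/p'}$ give
$$
w(E)\le\Big(1+\frac{S_p(v)}t\Big)v(E)^{\frac1p}v(F)^{\frac1{p'}}
$$
for every $E$. Hence, by \eqref{H},
\begin{align*}
y\,v(F)\le y\,w(\{|g|>y\})&\le\varphi(C_npt)\int_0^\infty w(\{|f|>z\})\,dz\\
&\le\varphi(C_npt)\Big(1+\frac{S_p(v)}t\Big)v(F)^{\frac1{p'}}\norm f_{L^{p,1}(v)}.
\end{align*}
We divide by $v(F)^{1/p'}$ and take the supremum over $F$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(i)]
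The choice $t=S_p(v)$ gives
\begin{equation}\label{Sbound}
\E_p(\varphi,v)\le2\varphi(C_np\,S_p(v)).
\end{equation}
By Theorem \ref{thm:mixed}(i) and Lemma \ref{lem:Ainf}, $S_p(v)\lesssim\log(ep)\norm v_{\AR p}^{1+p/p'}$, and $1+p/p'=p$.
\end{proof}

\subsection{Lower bounds}
All three lower bounds follow from one construction. We write $Q_R=[-R,R]^n$.

\begin{proposition}\label{prop:lower}
Let $1\le p<\infty$, $v\in\AR p$ and $t_0\ge1$. If $t_0>1$, assume that
\begin{equation}\label{slow}
\liminf_{R\to\infty}v(Q_R)^{\frac1p}|Q_R|^{-\frac1{t_0}}=0.
\end{equation}
Then $\E_p(\varphi,v)\ge\varphi(t_0)$ and, if $p>1$,
\begin{equation}\label{lower}
\E_p(\varphi,v)\ge\frac1{4p'}\inf_{t\ge t_0}\varphi(t)\Big(1+\frac{S_p(v)}t\Big).
\end{equation}
\end{proposition}

\begin{proof}
We first show that weights with $\norm u_{A_1}<t_0$ can be ignored. Let $F$ be a subset of a cube $Q$, and suppose that $f_0\ge0$ and $m>0$ satisfy
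\begin{equation}\label{partial}
m\,u(F)\le\varphi(\norm u_{A_1})\int f_0u\qquad\text{whenever }t_0\le\norm u_{A_1}<\infty.
\end{equation}
We claim that
\begin{equation}\label{claim}
m\,v(F)^{\frac1p}\le\E_p(\varphi,v)\norm{f_0}_{L^{p,1}(v)}.
\end{equation}
This is clear if $t_0=1$. Otherwise, for $Q_R\supseteq Q$, set
$$
f_R=f_0+\eta_R\chi_{Q_R},\qquad\eta_R=\frac m{\varphi(1)}\Big(\frac{|Q|}{|Q_R|}\Big)^{\frac1{t_0}}.
$$
If $\norm u_{A_1}<t_0$, then \eqref{growth} gives $m\,u(F)\le\varphi(1)\eta_Ru(Q_R)$. So the pair $(f_R,m\chi_F)$ satisfies \eqref{H}. Also,
$$
\norm{f_R}_{L^{p,1}(v)}\le\norm{f_0}_{L^{p,1}(v)}+\eta_Rv(Q_R)^{\frac1p},
$$
and \eqref{claim} follows from \eqref{slow}. Taking $F=Q$, $f_0=\chi_Q$ and $m=\varphi(t_0)$, we obtain $\E_p(\varphi,v)\ge\varphi(t_0)$.

Now let $p>1$ and $\sigma=S_p(v)/(2p')$. By the definition of $S_p(v)$ and monotone convergence, there are a cube $Q$, a set $E\subseteq Q$, finitely many cubes $R_i$ and disjoint sets $E_i\subseteq E\cap R_i$ such that
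$$
\sum_i\av{v\chi_Q}_{R_i}|E_i|>p'\sigma\,v(E)^{\frac1p}v(Q)^{\frac1{p'}}.
$$
The left-hand side equals $\int_QGv$, where $G=\chi_Q\sum_i\frac{|E_i|}{|R_i|}\chi_{R_i}$. By Kolmogorov's inequality it is at most $p'\norm G_{L^{p,\infty}(v)}v(Q)^{1/p'}$. Hence, for some $z>0$, the set $F=\{G>z\}\subseteq Q$ satisfies $z\,v(F)^{1/p}>\sigma v(E)^{1/p}$. On the other hand, for every $u\in A_1$,
$$
z\,u(F)\le\int Gu\le\sum_i|E_i|\av u_{R_i}\le\norm u_{A_1}u(E).
$$
Thus $f_0=\chi_F+\frac\sigma z\chi_E$ satisfies
$$
\norm{f_0}_{L^{p,1}(v)}\le2v(F)^{\frac1p},\qquad\int f_0u\ge\Big(1+\frac\sigma{\norm u_{A_1}}\Big)u(F).
$$
So \eqref{partial} holds with $m=\inf_{t\ge t_0}\varphi(t)(1+\sigma/t)$. By \eqref{claim}, $\E_p(\varphi,v)\ge m/2$, which implies \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(ii)]
Let $b=ep$ and $\gamma=e^{1/(2A)}/b$, so that $1/b<\gamma<1$. For $k\in\mathbb Z$, let $P_k$ be the closed cube centered at the origin with $|P_k|=b^k$, and define $v=\gamma^k$ on $P_k\setminus P_{k-1}$. Then
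\begin{equation}\label{mass}
v(P_k)\le\sum_{i\le k}e^{\frac i{2A}}\le3A\,e^{\frac k{2A}}=3A\,\gamma^k|P_k|.
\end{equation}

Given a cube $Q$, choose $k$ with $Q\subseteq P_{k+1}$ and $Q\not\subseteq P_k$. Let $\tilde v$ be equal to $\gamma^k$ on $P_k$ and to $\gamma^{k+1}$ elsewhere, so that $\tilde v\le v$ on $Q$. If $Q$ does not meet $P_{k-1}$, then $v=\tilde v$ on $Q$. If it does, then $Q\cap P_k$ contains a cube whose side is half the difference of the sides of $P_k$ and $P_{k-1}$. Since $b\ge e$, this gives $|Q\cap P_k|\gtrsim|P_k|$, and so $v(Q\cap P_k)\lesssim A\tilde v(Q\cap P_k)$ by \eqref{mass}. In both cases $v(Q)\lesssim A\tilde v(Q)$.

The two values of $\tilde v$ differ by a factor less than $b$. Therefore, for $E\subseteq Q$,
$$
\frac{v(Q)}{v(E)}\lesssim A\frac{\tilde v(Q)}{\tilde v(E)}\le A\Big(1+ep\frac{|Q\setminus E|}{|E|}\Big)
\le eA\min\Big\{\Big(\frac{|Q|}{|E|}\Big)^p,\ p\frac{|Q|}{|E|}\Big\},
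$$
where we used Bernoulli's inequality. Hence $\norm v_{\AR p}^p\lesssim A$ and $\norm v_{A_1}\lesssim pA$. Finally, for $t_0=p\log(ep)A$, \eqref{mass} gives
$$
v(P_k)^{\frac1p}|P_k|^{-\frac1{t_0}}\le(3A)^{\frac1p}e^{-\frac k{2pA}}\longrightarrow0\qquad(k\to\infty),
$$
and Proposition \ref{prop:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixed}\,(ii) and (iii)]
If $\varphi(t)/t$ is nonincreasing, then $\varphi(t)(1+S/t)\ge\varphi(S)$ and $\varphi(Ct)\le C\varphi(t)$ for all $t,S,C\ge1$. So (ii) follows from \eqref{lower} with $t_0=1$ and from \eqref{Sbound}.

In the proof of (iii), implicit constants depend on $p$. Let $\eta=B/A$, $Z=\{\pm2^k:k\in\mathbb Z\}$ and
$$
v=v_0\psi,\qquad v_0(x)=|x|^{\frac1B-1},\qquad\psi(x)=\Big(\eta+\frac{\dist(x,Z)}{|x|}\Big)^p.
$$
Note that $\norm{v_0}_{A_1}\le2B$, that $\psi\lesssim1$, and that $\psi(\pm2x)=\psi(x)$.

Call an interval $J$ short if $|J|\le\dist(J,0)$. On such an interval $v_0$ is constant up to a factor $2$. We claim that
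\begin{equation}\label{short}
\sup_J\psi\lesssim\av\psi_J,\qquad\av\psi_J\av{\psi^{1-p'}}_J^{p-1}\lesssim\frac1\eta.
\end{equation}
We may assume that $J\subseteq[1,4]$. There $\psi\approx d^p$, where $d(x)=\eta+\dist(x,\{1,2,4\})$ is $1$-Lipschitz and $\int_1^4d^{-p'}\lesssim\eta^{1-p'}$. On at least half of $J$ we have $d\ge|J|/12$, and at those points $\sup_Jd\le13d$. This proves the first inequality. If $\sup_Jd\ge2|J|$, then $d$ is constant on $J$ up to a factor $2$, and the second inequality is clear. Otherwise, the product is $\lesssim|J|^p(\eta^{1-p'}/|J|)^{p-1}=|J|/\eta\lesssim1/\eta$.

An interval $I$ that is not short is, up to a null set, a disjoint union of short intervals $J$ with $|J|\ge\frac25\dist(J,0)$. By the same computation, each of them satisfies $\av\psi_J\approx1$ and $\av{\psi^{1-p'}}_J\lesssim\eta^{1-p'}$. Hence
\begin{equation}\label{long}
v(I)\approx v_0(I),\qquad\int_Iv^{1-p'}\lesssim\eta^{1-p'}\int_Iv_0^{1-p'},
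\end{equation}
and also $\int_IM(v\chi_I)\lesssim\int_IMv_0\lesssim B\,v(I)$. Together with \eqref{short}, these estimates give
$$
\norm v_{\AR p}^p\le\norm v_{A_p}=\sup_I\av v_I\av{v^{1-p'}}_I^{p-1}\lesssim\frac B\eta=A,\qquad\norm v_{A_\infty}\lesssim B.
$$

Now take $Q=[0,1]$ and $E=\bigcup_{k\ge1}[2^{-k},(1+\eta)2^{-k}]$. Then $v(Q)\approx B$, $v_0(E)\approx\eta B$ and $v(E)\lesssim\eta^{p+1}B$. By \eqref{long}, $M(v\chi_Q)(x)\ge v([0,x])/x\approx Bv_0(x)$ for $0<x\le1$. Therefore
$$
S_p(v)\gtrsim\frac{\eta B^2}{(\eta^{p+1}B)^{1/p}B^{1/p'}}=A^{\frac1p}B^{\frac1{p'}}.
$$
Since $v(Q_R)\lesssim BR^{1/B}$ and $p>1$, condition \eqref{slow} holds with $t_0=B$, and \eqref{lower} finishes the proof.
\end{proof}

\section{Examples and applications to average operators and multipliers}\label{sec:appl}

\subsection{Examples}
When $\varphi$ grows faster than linearly, it is best to take $t=\norm v_{A_\infty}$ in Theorem \ref{thm:mixed}(i). This gives
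\begin{equation}\label{super}
\E_p(\varphi,v)\lesssim\norm v_{\AR p}\norm v_{A_\infty}^{-1/p}\,\varphi(C_np\norm v_{A_\infty}).
\end{equation}
A Calder\'on--Zygmund operator $T$ satisfies \eqref{H} with $\varphi(t)=C_Tt\log(e+t)$ \cite{LOP}. For $n>1$, the Bochner--Riesz operator $B_{\frac{n-1}2}$, whose symbol is $(1-|\xi|^2)_+^{(n-1)/2}$, satisfies it with $\varphi(t)=C_nt^2\log(e+t)$ (see \cite{LPRR} and \cite[Proposition 4.1]{BC}). So \eqref{super} yields the following bounds.

\begin{corollary}
For $1<p<\infty$ and every $v\in\AR p$,
\begin{align*}
T&:L^{p,1}(v)\longrightarrow L^{p,\infty}(v),&&C_{T,n,p}\norm v_{\AR p}\norm v_{A_\infty}^{\frac1{p'}}\log(e+\norm v_{A_\infty}),\\
B_{\frac{n-1}2}&:L^{p,1}(v)\longrightarrow L^{p,\infty}(v),&&C_{n,p}\norm v_{\AR p}\norm v_{A_\infty}^{1+\frac1{p'}}\log(e+\norm v_{A_\infty}).
\end{align*}
\end{corollary}

In terms of $r=\norm v_{\widehat A_p}$, the second bound is at most $C_{n,p}r^{2p}(1+\log r)$, whereas \cite[Corollary 4.2]{BC} has $r^{3p-1}(1+\log r)^{1+2/p'}$. We do not claim that our bounds are optimal for these particular operators.

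\subsection{Average operators}
Extrapolating up and then down, as in \cite{BC}, only gives estimates on characteristic functions. We argue directly instead, by proving an $L^q$ estimate outside an exceptional set that does not depend on $\theta$.

Two ideas in the proof come from earlier work. Rearrangement estimates were derived from \eqref{H} by Agora, Antezana, Baena-Miret and Carro \cite{AABC}. To avoid the doubling constant of $u$, we spread mass over parent cubes, as in the Calder\'on--Zygmund decomposition of L\'opez-S\'anchez, Martell and Parcet \cite{LMP}.

\begin{proposition}\label{prop:vector}
There is a constant $C_n$ with the following property. Let $1<q,s<\infty$ and $0<\delta\le1$ be such that $\gamma=\delta/s>1/q'$, and let $u\in A_1$. Assume that, for every $\theta\in\Theta$,
\begin{equation}\label{Hloc}
\norm{g_\theta}_{L^{1,\infty}(w)}\le\norm{f_\theta}_{L^1(w)}\qquad\text{whenever }\norm w_{A_1}\le(C_ns')^\delta\norm u_{A_1}.
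\end{equation}
Then $\mathbf f=(\int_\Theta|f_\theta|^qd\mu)^{1/q}$ and $\mathbf g=(\int_\Theta|g_\theta|^qd\mu)^{1/q}$ satisfy
$$
\norm{\mathbf g}_{L^{1,\infty}(u)}\lesssim qD\norm{\mathbf f}_{L^1(u)},\qquad D=q'+\frac1{\gamma-1/q'}.
$$
\end{proposition}

\begin{proof}
We may assume that $\norm{\mathbf f}_{L^1(u)}=1$. Fix $\lambda>0$.

\smallskip\noindent
\emph{Step 1: the test weights.} Let $F$ be a bounded set of positive measure. Take $r'=2^{n+1}s'\norm u_{A_\infty}$ and $t=C_ns'\norm u_{A_1}$. Since $\norm u_{A_\infty}\le\norm u_{A_1}$, Lemma \ref{lem:weight} shows, for a suitable $C_n$, that $w_1=u\chi_F+\frac2tM_r(u\chi_F)$ has $\norm{w_1}_{A_1}\le t$. By Lemma \ref{lem:point} and the $A_1$ condition, $w_1\lesssim u\sum_j(M_u^j\chi_F)^{1/s}$. Put $w=u^{1-\delta}w_1^\delta$. By H\"older's inequality, $\norm w_{A_1}\le\norm u_{A_1}^{1-\delta}t^\delta$, so $w$ is admissible in \eqref{Hloc}. Moreover,
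\begin{equation}\label{wF}
u\chi_F\le w\lesssim u\sum_j\Psi_j,\qquad\Psi_j=(M_u^j\chi_F)^\gamma.
\end{equation}

\smallskip\noindent
\emph{Step 2: the exceptional set.} Let $\mathcal P_j$ be the family of maximal cubes $P\in\D_j$ with $\av{\mathbf f}_{u,P}>\lambda$. Maximal cubes exist, here and below, because by \eqref{growth} $u(Q)\to\infty$ along every infinite increasing chain of dyadic cubes. Let $\Omega_j$ be the union of $\mathcal P_j$ and let $\Omega=\bigcup_j\Omega_j$, so that $u(\Omega)\lesssim1/\lambda$. The dyadic parent $\widehat P$ of $P\in\mathcal P_j$ satisfies $\av{\mathbf f}_{u,\widehat P}\le\lambda$. For $h\ge0$, define
$$
\Pi_jh=h\chi_{\Omega_j^c}+\sum_{P\in\mathcal P_j}\frac{\int_Phu}{u(\widehat P)}\chi_{\widehat P}.
$$
We claim that
\begin{equation}\label{good}
\norm{\Pi_j\mathbf f}_{L^q(u)}\le(1+q)\lambda^{\frac1{q'}}.
\end{equation}
Since $\mathbf f\le\lambda$ a.e.\ outside $\Omega_j$, the first term has norm at most $\lambda^{1/q'}$. To estimate the second, let $\psi\ge0$ with $\norm\psi_{L^{q'}(u)}=1$. Given $z>0$, consider the parents $\widehat P$ with $\av\psi_{u,\widehat P}>z$. The maximal ones, $R$, are disjoint, and satisfy $\int_R\mathbf fu\le\lambda u(R)\le\lambda z^{-q'}\int_R\psi^{q'}u$. As the cubes $P$ are disjoint too,
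\begin{align*}
\sum_{P\in\mathcal P_j}\av\psi_{u,\widehat P}\int_P\mathbf fu
&=\int_0^\infty\Big(\sum_{P:\ \av\psi_{u,\widehat P}>z}\int_P\mathbf fu\Big)dz\\
&\le\int_0^\infty\min\{1,\lambda z^{-q'}\}\,dz=q\lambda^{\frac1{q'}}.
\end{align*}
By duality, \eqref{good} follows.

\smallskip\noindent
\emph{Step 3: an $L^q$ estimate outside $\Omega$.} Let $G_\theta=|g_\theta|\chi_{\Omega^c}$, and denote by ${}^*$ the decreasing rearrangement with respect to $u\,dx$. Given $\tau>0$ and $0<y<G_\theta^*(\tau)$, choose a bounded set $F\subseteq\{G_\theta>y\}$ with $u(F)=\tau$.

Since $F\cap\Omega_j=\emptyset$, any cube of $\D_j$ that meets both $F$ and some $P\in\mathcal P_j$ contains $\widehat P$. Hence $\sup_P\Psi_j\le\inf_{\widehat P}\Psi_j$, and so $\int|f_\theta|\Psi_ju\le\int(\Pi_j|f_\theta|)\Psi_ju$. Also, $\Psi_j^*(\sigma)\le\min\{1,\tau/\sigma\}^\gamma$ by the weak-type estimate in iii). Thus \eqref{Hloc}, \eqref{wF} and the Hardy--Littlewood inequality give
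$$
y\tau\le\int|f_\theta|w\lesssim\sum_j\int_0^\infty(\Pi_j|f_\theta|)^*(\sigma)\min\{1,\tau/\sigma\}^\gamma\,d\sigma.
$$
Letting $y\uparrow G_\theta^*(\tau)$ and changing variables,
$$
G_\theta^*(\tau)\lesssim\sum_j\int_0^\infty(\Pi_j|f_\theta|)^*(\tau\sigma)\min\{1,\sigma^{-\gamma}\}\,d\sigma.
$$
We take $L^q(d\tau)$ norms. Since $\int_0^\infty\sigma^{-1/q}\min\{1,\sigma^{-\gamma}\}\,d\sigma=D$, we obtain
$$
\norm{G_\theta}_{L^q(u)}\lesssim D\sum_j\big\lVert\Pi_j|f_\theta|\big\rVert_{L^q(u)}.
$$

By Minkowski's inequality, $(\int_\Theta(\Pi_j|f_\theta|)^qd\mu)^{1/q}\le\Pi_j\mathbf f$ pointwise. So, taking $L^q(d\mu)$ norms and using \eqref{good}, we get $\norm{\mathbf g\chi_{\Omega^c}}_{L^q(u)}\le C_n'qD\lambda^{1/q'}$. Chebyshev's inequality now gives
$$
u(\{\mathbf g>C_n'qD\lambda\})\le u(\Omega)+\frac1\lambda\lesssim\frac1\lambda,
$$
and $\lambda>0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
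For (ii), apply Proposition \ref{prop:vector} with $\delta=1$ and $s'=2q$ to the pairs $(f_\theta,g_\theta/\varphi(2C_nq\norm u_{A_1}))$.

For (i), let $c_\theta=\varphi_\theta((1+\varepsilon)\norm u_{A_1})$ and $c=\int c_\theta\,d\mu$. We may assume that $0<c<\infty$. Take $s=2$, define $\delta\in(0,1]$ by $(2C_n)^\delta=1+\varepsilon$, and let $q'=4/\delta$. Then $q\le4/3$ and $D=8/\delta\lesssim1/\varepsilon$. The pairs $(f,g_\theta/c_\theta)$ satisfy \eqref{Hloc}, and we apply the proposition to them with the probability measure $c_\theta\,d\mu/c$. Here $\mathbf f=|f|$, and $\int|g_\theta|\,d\mu\le c\,\mathbf g$ by Jensen's inequality. This proves the estimate.

To see that $1/\varepsilon$ is optimal, let $\Theta=[0,1]^n$ with Lebesgue measure, let $L>1$, and set
$$
f=\chi_{[-1,2]^n},\qquad g_\theta(x)=\min\big\{L,|x-\theta|_\infty^{-\frac n{1+\varepsilon}}\big\}\chi_{\{|x-\theta|_\infty<1\}}.
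$$
The level sets of $g_\theta$ are cubes centered at $\theta$. So \eqref{growth} gives $y\,u(\{g_\theta>y\})\le\int fu$ whenever $\norm u_{A_1}\le1+\varepsilon$. Since also $g_\theta\le Lf$, every pair $(f,g_\theta)$ satisfies \eqref{H} with $\varphi=1$ on $[1,1+\varepsilon]$ and $\varphi=L$ on $(1+\varepsilon,\infty)$. However, for $x\in[0,1]^n$ and $L$ large enough,
$$
\int_\Theta g_\theta(x)\,d\theta\ge\int_{[0,1/2]^n}\min\big\{L,|z|_\infty^{-\frac n{1+\varepsilon}}\big\}\,dz\ge\frac{2^{-n-1}}\varepsilon.
$$
Hence, for $u=1$, the constant in (i) must be $\gtrsim1/\varepsilon$.
\end{proof}

\subsection{Fourier multipliers}
We give one example in which neither a restriction to characteristic functions nor a loss in the constant remains.

\begin{corollary}
Let $n>1$, let $\nu$ be a finite complex Borel measure on $(0,\infty)$, and let $T_m$ be the Fourier multiplier with symbol
$$
m(\xi)=\int_0^\infty\Big(1-\frac{|\xi|^2}{R^2}\Big)_+^{\frac{n-1}2}d\nu(R).
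$$
Then
$$
T_m:L^1(u)\longrightarrow L^{1,\infty}(u),\qquad C_n\norm\nu\,\norm u_{A_1}^2\log(e+\norm u_{A_1}),\qquad\forall u\in A_1.
$$
\end{corollary}

\begin{proof}
For $f\in C_c^\infty(\R^n)$, Fubini's theorem gives $T_mf=\int B^Rf\,d\nu(R)$, where $B^R$ is a dilate of $B_{\frac{n-1}2}$. The $A_1$ constant is invariant under dilations, so all the pairs $(f,B^Rf)$ satisfy \eqref{H} with $\varphi(t)=C_nt^2\log(e+t)$. We apply Theorem \ref{thm:average}(i) with $\mu=|\nu|$ and $\varepsilon=1$, and extend $T_m$ by density.
\end{proof}

\section{Limited range extrapolation}\label{sec:limited}

The method does not depend on starting at $p=1$, nor on having the hypothesis for a full Muckenhoupt class.

\begin{definition}
Fix $1\le p_-<p_+\le\infty$. For $p_-\le p<p_+$, set
$$
\alpha(p)=1-\frac p{p_+},\qquad\tau(p)=1+\frac{p/p_--1}{\alpha(p)}.
$$
We denote by $\mathcal W_p$ the class of weights $v$ such that $v^{1/\alpha(p)}\in\AR{\tau(p)}$, and we put
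$$
[v]_p=\norm{v^{1/\alpha(p)}}_{\AR{\tau(p)}}^{\tau(p)}.
$$
\end{definition}

If $p_-=1$ and $p_+=\infty$, then $\mathcal W_p=\AR p$. In general, $\mathcal W_{p_-}$ consists of the weights $u^{\alpha(p_-)}$ with $u\in A_1$, and $[u^{\alpha(p_-)}]_{p_-}=\norm u_{A_1}$.

\begin{theorem}\label{thm:limited}
Let $p_-\le p_0<p<p_+$, and assume that
$$
\norm g_{L^{p_0,\infty}(v)}\le\varphi([v]_{p_0})\norm f_{L^{p_0,1}(v)},\qquad\forall v\in\mathcal W_{p_0}.
$$
Then, with $C$ depending only on $n$ and the exponents,
$$
\norm g_{L^{p,\infty}(v)}\le2\varphi(C[v]_p)\norm f_{L^{p,1}(v)},\qquad\forall v\in\mathcal W_p.
$$
\end{theorem}

\begin{proof}
In this proof, implicit constants may also depend on the exponents. Write $\alpha=\alpha(p_-)$, $a=\alpha(p)$, $\tau=\tau(p)$ and $\rho=p/p_-$. From $a=1-\rho(1-\alpha)$ and $a(\tau-1)=\rho-1$ we get
\begin{equation}\label{ident}
\alpha\rho'=\tau',\qquad\frac a\rho+\frac1{\rho'}=\alpha,\qquad\Big(\frac a\alpha-1\Big)\tau'+1=a.
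\end{equation}
Let $v\in\mathcal W_p$, $W=v^{1/a}$ and $A=[v]_p$. For $0\le\beta\le1$ and $E\subseteq Q$ we have
\begin{equation}\label{power}
\int_EW^\beta\ge A^{-\beta}\av W_Q^\beta|Q|\Big(\frac{|E|}{2|Q|}\Big)^{1+\beta(\tau-1)}.
\end{equation}
Indeed, split $E$ into two sets of equal measure, $E_1$ and $E_2$, with the smaller values of $W$ on $E_1$. On $E_2$ we then have $W\ge W(E_1)/|E_1|\ge A^{-1}\av W_Q(|E_1|/|Q|)^{\tau-1}$, and \eqref{power} follows by integrating over $E_2$.

We apply Lemma \ref{lem:key} with $(W,\tau,v)$ in the role of $(v,p,\omega)$. By \eqref{power} with $\beta=a$ and by \eqref{ident}, $K\lesssim A^{a/\rho}$. By Lemma \ref{lem:Ainf}, $\norm W_{A_\infty}\lesssim A$. So part (a) gives $S\lesssim A^\alpha$.

Let $F$ be a bounded subset of $\{|g|>y\}$ of positive measure, and let $h=\chi_FW^{a/\alpha-1}$. Then $(hW)^\alpha=v\chi_F$ and, by \eqref{ident}, $\norm h_{L^{\tau'}(W)}^\alpha=v(F)^{1/\rho'}$. Take $r'=2^{n+2}\tau\norm W_{A_\infty}$; note that $hW\in L^r$, because $a\le\alpha$. Define
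$$
w=hW+\frac2tM_r(hW),\qquad t=C_0A.
$$
If $C_0$ is large enough, Lemma \ref{lem:weight} and Lemma \ref{lem:key}(b) give, for every measurable $E$,
\begin{equation}\label{wlim}
\norm w_{A_1}\le t,\qquad w^\alpha\ge v\chi_F,\qquad\int_Ew^\alpha\le2v(E)^{\frac1\rho}v(F)^{\frac1{\rho'}}.
\end{equation}

We now pass to the exponent $p_0$. Define $\beta\in[0,1)$ by $\tau(p_0)=1+\beta(\tau-1)$, and put
$$
W_0=W^\beta w^{1-\beta},\qquad v_0=W_0^{\alpha(p_0)}.
$$
For $E\subseteq Q$, H\"older's inequality and the $A_1$ condition give
$$
W_0(Q)\le|Q|\av W_Q^\beta\av w_Q^{1-\beta},\qquad W_0(E)\ge\Big(\frac{\av w_Q}t\Big)^{1-\beta}\int_EW^\beta.
$$
Together with \eqref{power}, this shows that $[v_0]_{p_0}\lesssim A^\beta t^{1-\beta}\lesssim A$.

Next, let $\vartheta=(p_0-p_-)/(p-p_-)$. The definition of $\tau(\cdot)$ gives $\beta\alpha(p_0)=\vartheta a$. Since $\alpha(\cdot)$ is affine, we also have $(1-\beta)\alpha(p_0)=(1-\vartheta)\alpha$. Thus $v_0=v^\vartheta(w^\alpha)^{1-\vartheta}$. By \eqref{wlim} and H\"older's inequality,
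$$
v_0\ge v\chi_F,\qquad v_0(E)\le2v(E)^{\frac{p_0}p}v(F)^{1-\frac{p_0}p}.
$$
Hence, by the hypothesis,
$$
y\,v(F)^{\frac1{p_0}}\le\varphi(CA)\int_0^\infty v_0(\{|f|>z\})^{\frac1{p_0}}dz
\le2\varphi(CA)\,v(F)^{\frac1{p_0}-\frac1p}\norm f_{L^{p,1}(v)},
$$
and we conclude by taking the supremum over $F$ and $y$.
\end{proof}

\begin{remark}
The setting of \cite[Theorem 5.5]{BC} is $p_-=p_0$ and $p_+=p_0/(1-\alpha)$, with the hypothesis written as $\varphi(\norm u_{A_1}^\alpha)$. The conclusion there concerns the weights $v=u^{\alpha(p)}(Mh)^{1-p/p_0}$ with $u\in A_1$, measured by $r=\inf\norm u_{A_1}^{\alpha(p)p_0/p}$. For these weights $v^{1/\alpha(p)}=u(Mh)^{1-\tau(p)}$, so $[v]_p\le C\norm u_{A_1}$ by \eqref{incl}. Theorem \ref{thm:limited} therefore gives the bound
$$
2\varphi\Big(Cr^{\frac{\alpha p}{p_0-p(1-\alpha)}}\Big).
$$
This is the bound of \cite{BC} without its factor $r^{\frac{\alpha(p-p_0)}{p_0-p(1-\alpha)}}(1+\log r)^{\frac{2(p-p_0)}p}$.
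\end{remark}

\end{document}
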